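\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\la}[1]{\lambda #1.}
\newcommand{\esub}[2]{[#1{\leftarrow}#2]}
\newcommand{\isub}[2]{\{#1{\leftarrow}#2\}}
\newcommand{\unf}[1]{#1{\downarrow}}
\newcommand{\fv}[1]{\mathtt{fv}(#1)}
\newcommand{\dom}[1]{\mathtt{dom}(#1)}
\newcommand{\nf}[1]{\mathtt{nf}(#1)}
\newcommand{\hd}[2]{\mathtt{hd}_{#1}(#2)}
\newcommand{\N}{\mathcal{N}}
\newcommand{\val}[2]{\langle #1\rangle_{#2}}
\newcommand{\ih}{\emph{i.h.}}

\title{Beta Reduction is Invariant, Simply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can time in the $\lambda$-calculus be measured by counting $\beta$-steps?
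Accattoli and Dal Lago proved that it can: a shared representation of the
normal form of a term is computable in time polynomial in the size of the
term and in the length of its leftmost-outermost derivation. Their proof
develops a theory of \emph{useful} reduction, and later proofs analyse
abstract machines with labelled environments or memoisation. This paper
proves the same theorem with one recursive function of four clauses and two
inductions. The function copies a shared term only to expose a head redex
that it fires at once. All other occurrences are left in place, and the
shared term is normalised afterwards, once, if any of them has survived. The
key point is an inequality that charges this postponed work to the
leftmost-outermost derivation. There is no need to detect the redexes hidden
inside shared terms, nor to simulate the derivation step by step.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%
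\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%

The $\lambda$-calculus has a single computation rule, so the obvious way to
measure the running time of a term is to count how often the rule is used.
A $\beta$-step, however, can make many copies of a large term. Does the count
have anything to do with the time spent by a machine? The accepted criterion
is the time half of Slot and van Emde Boas' invariance thesis~\cite{SvEB84}:
\begin{center}
a measure of time is \emph{invariant} when it is polynomially related\\
to the running time of Turing machines.
\end{center}
One direction is a programming task: Turing machines can be encoded as
$\lambda$-terms with a polynomial overhead~\cite{ADL12}. The hard direction
was settled by Accattoli and Dal Lago~\cite{ADL14,ADL16} for
leftmost-outermost (LO) reduction to normal form. Their Invariance Theorem
says that the normal form of a term $t$, written with explicit substitutions
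(ES), can be computed in time polynomial in the size of $t$ and in the number
of LO steps that normalise it.

Their proof singles out the \emph{useful} steps of a calculus with ES. It
then shows that useful LO derivations are standard, that they project on LO
derivations, that their substitution steps are nested, and that usefulness is
decidable in polynomial time. Two later proofs use abstract machines.
Accattoli's Useful MAM~\cite{Acc16} has ten transitions, and relies on a
second machine to label the entries of its environment with usefulness
information. The RKNL machine of Biernacka, Charatonik, and
Drab~\cite{BCD22} has eleven transitions and a mutable store of memoised
values. It is related to LO reduction through an auxiliary ghost machine, and
its cost is bounded by a potential function. To our knowledge these are the
simplest proofs available.

In this paper we prove the theorem, as Theorem~\ref{thm:invariance}, by means
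of a recursive function on $\lambda$-terms that has four clauses and never
updates its environment. One induction shows that the function is correct and
fires no more redexes than LO reduction. A second one counts its calls. The
only background is the elementary theory of substitution and of LO reduction.

\emph{On the Origin of the Ingredients.}
The algorithm is assembled from known parts.
\begin{enumerate}
\item \emph{Head Lookups}. Substituting on the head occurrence only is linear
  head reduction~\cite{DR04}. The two facts that make it cheap, namely that
  only pieces of the input are copied and that a chain of lookups is no
  longer than the environment, come from~\cite{ADL12}.
\item \emph{Iteration}. Reaching normal forms by iterating weak evaluation is
  classical~\cite{Cre07,GL02}.
\item \emph{Evaluating Inside Substitutions}. Sharing the evaluation of an
  argument goes back to Wadsworth~\cite{Wad71}, and RKNL shares normal forms
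  by memoising them. Closest to our scheme is the strong call-by-value
  machine of Accattoli, Condoluci, and Sacerdoti Coen~\cite{ACSC21}. It
  enters a shared abstraction after the scope of its variable has been
  evaluated, and discards it if the variable has disappeared.
\end{enumerate}
Our contribution is to apply this last discipline to arbitrary unevaluated
arguments, and to observe that it can then be compared with LO reduction
directly, by the inequality of Theorem~\ref{thm:high}.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Where is the Difficulty?}
%%%%%%%%%%%%%%%%%%%%%%%%

Consider the size-exploding family of~\cite{ADL12}, given by $t_0:=yxx$ and
$t_{n+1}:=(\la x t_n)(yxx)$. The term $t_n$ has size linear in $n$ and
normalises in $n$ LO steps, but its normal form has size exponential in $n$.
The output must then be shared, for instance as
\[
(yx_nx_n)\esub{x_n}{yx_{n-1}x_{n-1}}\ldots\esub{x_2}{yx_1x_1}\esub{x_1}{yxx}.
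\]
The whole problem is what to do on meeting a variable $x$ bound by an ES
$\esub xa$. Always copying $a$ rebuilds the exponential normal form. Never
copying it misses redexes, for two different reasons. With $I:=\la ww$:
\begin{enumerate}
\item \emph{Interaction}: $x$ is applied and $a$ is, or may become, an
  abstraction, as in $(xy)\esub xI$.
\item \emph{Hidden Redexes}: $a$ contains a redex, possibly only after
  unfolding other ES, as in $(yxx)\esub x{II}$.
\end{enumerate}
Useful reduction copies $a$ in both situations. The second one is the
troublesome one, since it requires knowing whether there is a redex anywhere
in an exponentially large term, and then following the copies that lead to it.

But the second situation calls for no copy at all. We can leave $x$ where it
is and finish evaluating the body of the ES. If $x$ has disappeared, we drop
$a$, which may well be divergent. If $x$ is still there, we normalise $a$
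inside the ES. In this case LO reduction also has to normalise at least one
copy of $a$, so the work is paid for. What remains is the first situation,
and it can be recognised by following head variables.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Calculus}
%%%%%%%%%%%%%%%%%%%%%%%%

Lower-case letters $t,r,p,s,a,b$ denote ordinary, possibly open,
$\lambda$-terms, taken up to $\alpha$-equivalence~\cite{Bar84}, and
$t\isub xa$ is capture-avoiding substitution. Outputs are \textbf{shared
terms}, that is, the terms of the linear substitution calculus used
in~\cite{ADL14}:
\[
U,V ::= x \mid \la xU \mid UV \mid U\esub xV.
\]
The ES $U\esub xV$ binds $x$ in $U$, so that
$\fv{U\esub xV}=(\fv U\setminus\{x\})\cup\fv V$. The \textbf{unfolding}
$\unf U$ is the $\lambda$-term given by
\[
\unf x:=x,\qquad \unf{(\la xU)}:=\la x\unf U,\qquad
\unf{(UV)}:=\unf U\,\unf V,\qquad
\unf{(U\esub xV)}:=\unf U\isub x{\unf V}.
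\]
Note that $\fv{\unf U}\subseteq\fv U$. The size $|U|$ is the number of
constructors in $U$. We need no rewriting rules on shared terms.

\emph{LO Reduction.} We write $\#t\in\mathbb N\cup\{\infty\}$ for the length
of the LO derivation from $t$, and $\nf t$ for its last term when $\#t$ is
finite. By the normalisation theorem~\cite{Bar84}, $\#t$ is finite exactly
when $t$ has a normal form. A term is \textbf{rigid} if it has the form
$xt_1\ldots t_k$ with $k\geq0$.

\begin{lemma}[LO Equations]\label{l:lo}
The following hold, those about normal forms whenever the lengths are finite.
\begin{enumerate}
\item\label{p:lo-beta} If $t=(\la xb)aa_1\ldots a_k$ and
  $s=b\isub xa a_1\ldots a_k$, then $\#t=1+\#s$ and $\nf t=\nf s$.
\item\label{p:lo-abs} $\#(\la xb)=\#b$ and $\nf{\la xb}=\la x\nf b$.
\item\label{p:lo-app} If $r$ is rigid, then $\#(rp)=\#r+\#p$ and
  $\nf{rp}=\nf r\,\nf p$.
\end{enumerate}
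\end{lemma}

\begin{proof}
In Point~\ref{p:lo-beta} the displayed redex is the LO one. In
Point~\ref{p:lo-abs} the redexes of $\la xb$ are those of $b$. In
Point~\ref{p:lo-app} all reducts of $r$ are rigid, so the root never becomes
a redex, and LO reduction normalises first $r$ and then $p$.
\end{proof}

\emph{Environments.} An \textbf{environment} is a list
$E=\esub{x_1}{a_1}\ldots\esub{x_\ell}{a_\ell}$ in which the $x_i$ are
distinct and $x_i\notin\fv{a_j}$ for $j\geq i$. Its \textbf{entries} are the
$\lambda$-terms $E(x_i):=a_i$, its domain is
$\dom E:=\{x_1,\ldots,x_\ell\}$, and the empty environment is $\epsilon$. The
term denoted by $t$ in $E$ is
\[
t^E:=t\isub{x_1}{a_1}\ldots\isub{x_\ell}{a_\ell}.
\]
It appears in the proofs, but it is never computed. A variable is
\textbf{fresh} for $E$ if it is neither in $\dom E$ nor free in an entry.

\begin{lemma}[Environments]\label{l:env}
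Let $E$ be an environment and let $x$ be fresh for $E$.
\begin{enumerate}
\item\label{p:env-var} $y^E=E(y)^E$ if $y\in\dom E$, and $y^E=y$ otherwise.
\item\label{p:env-hom} $(rp)^E=r^Ep^E$ and $(\la xb)^E=\la xb^E$. Moreover,
  $x\notin\fv{y^E}$ for $y\neq x$.
\item\label{p:env-ext} If $x\notin\fv a$, then $F:=\esub xaE$ is an
  environment and $t^F=t^E\isub x{a^E}$. In particular $x^F=a^E$, and
  $t^F=t^E$ when $x\notin\fv t$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y=x_i$, both $y^E$ and $E(y)^E$ equal
$a_i\isub{x_{i+1}}{a_{i+1}}\ldots\isub{x_\ell}{a_\ell}$, because
$x_1,\ldots,x_i$ are distinct and not free in $a_i$. The equation
$t^F=t^E\isub x{a^E}$ is the usual substitution lemma, applied $\ell$ times.
The rest is immediate from the definitions.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Normaliser}
%%%%%%%%%%%%%%%%%%%%%%%%

A \textbf{lookup} in $E$ turns $yt_1\ldots t_k$, where $y\in\dom E$ and
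$k\geq0$, into $E(y)t_1\ldots t_k$. We write $\hd Et$ for the result of
performing lookups on $t$ for as long as possible.

\begin{lemma}[Lookups]\label{l:hd}
The term $\hd Et$ is reached after at most as many lookups as $E$ has
entries, and $\hd Et^E=t^E$. If $t$ is an application, then either $\hd Et$
and $t^E$ are both rigid, or $\hd Et=(\la xb)aa_1\ldots a_k$ with $k\geq0$.
\end{lemma}

\begin{proof}
If a lookup of $x_i$ is followed by one of $x_j$, then $x_j$ is free in
$E(x_i)$, and so $j>i$. Lookups preserve the denoted term by
Lemma~\ref{l:env}.\ref{p:env-var}, and they turn applications into
applications. They stop when the head is an abstraction or a variable outside
$\dom E$. In the latter case this variable is also the head of $t^E$.
\end{proof}

\begin{definition}[Normaliser]
The partial function $\N$ maps a $\lambda$-term and an environment to a
shared term, according to the following clauses.
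\[
\begin{array}{llcll}
(\mathsf{var}) & \N(x,E) &:=& x;\\[3pt]
(\mathsf{abs}) & \N(\la xb,E) &:=& \la x\N(b,E);\\[3pt]
(\mathsf{app}) & \N(rp,E) &:=& \N(r,E)\,\N(p,E)
  & \text{if $\hd E{rp}$ is rigid;}\\[5pt]
(\beta) & \N(rp,E) &:=&
  \begin{cases}
    U\esub x{\N(a,E)} & \text{if } x\in\fv U\\
    U & \text{otherwise}
  \end{cases}
  & \begin{array}{@{}l}
      \text{if } \hd E{rp}=(\la xb)aa_1\ldots a_k,\\
      \text{where } U:=\N(ba_1\ldots a_k,\esub xaE).
    \end{array}
\end{array}
\]
In $(\mathsf{abs})$ and $(\beta)$ the bound variable $x$ is first given a
name that has not been used before. Thus it is fresh for $E$ and, in
$(\beta)$, it is not free in $a,a_1,\ldots,a_k$. In $(\beta)$ the term $U$ is
computed first, and the call $\N(a,E)$ is made only if $x\in\fv U$.
\end{definition}

The \textbf{run} of a call is the tree formed by it and by its recursive
calls. A \textbf{$\beta$-call} is a call handled by clause $(\beta)$.

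Two details matter. Clause $(\mathsf{var})$ does not consult the environment.
Clause $(\mathsf{app})$ throws away $\hd E{rp}$ and continues on the original
$r$ and $p$. Keeping the lookups would be fatal: with entries
$E(x_i)=y(x_{i+1}y)(x_{i+1}y)$, a call on $x_iy$ would lead to two calls on
$x_{i+1}y$, without any redex being fired.

For instance, let $t:=(\la x yxx(xy))(II)$. The first $\beta$-call records
$\esub x{II}$. The subterm $yxx$ is returned as it is. On $xy$ a lookup
exposes $IIy$, and two more $\beta$-calls give $z\esub zy$. Since $x$ has
survived, a fourth $\beta$-call normalises $II$, and
\[
\N(t,\epsilon)=\big(yxx\,(z\esub zy)\big)\esub x{w\esub wI}.
\]
This unfolds to $yIIy$, which LO reduction reaches in five steps.

Borrowing the terminology of~\cite{ADL14}, we split the analysis in two:
\begin{enumerate}
\item \emph{High-Level Implementation}: $\N(t,\epsilon)$ computes $\nf t$ in
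  shared form, with at most $\#t$ $\beta$-calls (Sect.~\ref{sect:high});
\item \emph{Low-Level Implementation}: the whole run takes time polynomial in
  $|t|$ and $\#t$ (Sect.~\ref{sect:low}).
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Budget and Normal Form Properties}\label{sect:high}
%%%%%%%%%%%%%%%%%%%%%%%%

A free variable $y$ in the result of $\N(t,E)$ stands for the normal form of
$y^E$, which is still to be computed. The next definition gives the cost and
the outcome of this postponed work.

\begin{definition}[Debt and Value]
The \textbf{debt} of a shared term $U$ in $E$ is
\[
d_E(U):=\sum_{y\in\fv U}\#(y^E).
\]
When it is finite, the \textbf{value} $\val UE$ is obtained from $\unf U$ by
simultaneously substituting $\nf{y^E}$ for each $y\in\fv U$.
\end{definition}

A variable is counted once in the debt, however often it occurs, and
variables outside $\dom E$ contribute $0$. In particular $d_\epsilon(U)=0$
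and $\val U\epsilon=\unf U$.

\begin{theorem}[High-Level Implementation]\label{thm:high}
If $\#(t^E)$ is finite, then $\N(t,E)$ terminates. Moreover, if $R$ is its
result and $m$ is the number of $\beta$-calls in its run, then:
\begin{enumerate}
\item \emph{Budget}: $m+d_E(R)\leq\#(t^E)$;
\item \emph{Normal Form}: $\val RE=\nf{t^E}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By lexicographic induction on $(\#(t^E),|t|)$, for all $t$ and $E$. Cases of
the clause:
\begin{enumerate}
\item \emph{Clause $(\mathsf{var})$}. Here $R=t=x$ and $m=0$. By definition,
  $d_E(x)=\#(x^E)$ and $\val xE=\nf{x^E}$.

\item \emph{Clause $(\mathsf{abs})$}. We have $t^E=\la xb^E$. By
  Lemma~\ref{l:lo}.\ref{p:lo-abs}, $\#(b^E)=\#(t^E)$, so the \ih\ applies to
  the smaller term $b$. Let $U:=\N(b,E)$, so that $R=\la xU$. Since $x^E=x$,
  we have $d_E(R)=d_E(U)$, which gives the budget property. For $y\neq x$ the
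  variable $x$ is not free in $y^E$, hence not in $\nf{y^E}$. Therefore
  $\val RE=\la x\val UE=\la x\nf{b^E}=\nf{t^E}$.

\item \emph{Clause $(\mathsf{app})$}. By Lemma~\ref{l:hd}, $t^E=r^Ep^E$ is
  rigid, and so is $r^E$. By Lemma~\ref{l:lo}.\ref{p:lo-app},
  $\#(t^E)=\#(r^E)+\#(p^E)$, so the \ih\ applies to the smaller terms $r$ and
  $p$. Let $U$ and $V$ be their results, so that $R=UV$. Since
  $d_E(R)\leq d_E(U)+d_E(V)$, adding the two inequalities of the \ih\ gives
  the budget property. Moreover,
  $\val RE=\val UE\val VE=\nf{r^E}\,\nf{p^E}=\nf{t^E}$.

\item \emph{Clause $(\beta)$}. Let $s:=ba_1\ldots a_k$ and $F:=\esub xaE$. By
  Lemmas~\ref{l:hd} and~\ref{l:env},
  \[
  t^E=(\la xb^E)a^Ea_1^E\ldots a_k^E
  \qquad\text{and}\qquad
  s^F=b^E\isub x{a^E}a_1^E\ldots a_k^E.
  \]
  By Lemma~\ref{l:lo}.\ref{p:lo-beta}, $\#(s^F)=\#(t^E)-1$ and
  $\nf{s^F}=\nf{t^E}$. By \ih, $\N(s,F)$ returns some $U$ with $m_1$
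  $\beta$-calls, and
  \begin{equation}\label{eq:body}
  1+m_1+d_F(U)\leq\#(t^E),\qquad \val UF=\nf{t^E}.
  \end{equation}
  Recall that $x^F=a^E$, and that $y^F=y^E$ for $y\neq x$. Two sub-cases:
  \begin{enumerate}
  \item \emph{$x\notin\fv U$}. Then $R=U$ and $m=1+m_1$. The debt and the
    value of $U$ are the same in $E$ and in $F$, so~\eqref{eq:body} is the
    statement.
  \item \emph{$x\in\fv U$}. Then $\#(a^E)$ is one of the summands of
    $d_F(U)$, and~\eqref{eq:body} gives $\#(a^E)<\#(t^E)$. By \ih, $\N(a,E)$
    returns some $V$ with $m_2$ $\beta$-calls, and
    \[
    m_2+d_E(V)\leq\#(a^E),\qquad \val VE=\nf{a^E}.
    \]
    Now $R=U\esub xV$ and $m=1+m_1+m_2$. The free variables of $R$ are those
    of $U$ other than $x$, together with those of $V$. Hence
    \[
    d_E(R)\;\leq\; d_F(U)-\#(a^E)+d_E(V)\;\leq\; d_F(U)-m_2,
    \]
    and the budget property follows from~\eqref{eq:body}. Finally,
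    $\unf R=\unf U\isub x{\unf V}$. So $\val RE$ is obtained from $\unf U$ by
    simultaneously replacing $x$ with $\val VE=\nf{x^F}$, and every other
    free variable $y$ with $\nf{y^E}=\nf{y^F}$. That is,
    $\val RE=\val UF=\nf{t^E}$.\qedhere
  \end{enumerate}
\end{enumerate}
\end{proof}

The next lemma is not needed for the polynomial bound. It shows that the
normaliser does not return a result when there is no normal form.

\begin{lemma}[Converse Termination]\label{l:converse}
If $\N(t,E)$ returns $R$ and $d_E(R)$ is finite, then $\#(t^E)$ is finite.
\end{lemma}

\begin{proof}
By induction on the run, with the notation of the previous proof. For
$(\mathsf{var})$, $\#(t^E)=d_E(R)$. For $(\mathsf{abs})$ and
$(\mathsf{app})$, the results of the recursive calls have finite debt, and we
conclude by the \ih\ and Lemma~\ref{l:lo}. For $(\beta)$, the summands of
$d_F(U)$ for $y\neq x$ are summands of $d_E(R)$. If $x\in\fv U$ there is one
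more, $\#(a^E)$, which is finite by the \ih\ because $d_E(V)\leq d_E(R)$. So
$d_F(U)$ is finite, and by the \ih\ so is $\#(t^E)=1+\#(s^F)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Subterm and Size Properties}\label{sect:low}
%%%%%%%%%%%%%%%%%%%%%%%%

Fix a term $t_0$ such that $n:=\#t_0$ is finite, and let $K:=|t_0|$. By
Theorem~\ref{thm:high}, the run of $\N(t_0,\epsilon)$ is finite and has at
most $n$ $\beta$-calls. An \textbf{argument} of a term is the right-hand side
$p$ of any of its subterms $rp$.

\begin{lemma}[Subterm]\label{l:subterm}
In every call $\N(t,E)$ of the run, the entries of $E$ and the arguments of
$t$ have size at most $K$. Moreover, $E$ has at most $n$ entries and
$|\hd Et|\leq|t|+nK$.
\end{lemma}

\begin{proof}
The first claim holds for the initial call, and we check that it passes to
recursive calls. Renaming does not change sizes. A lookup puts an entry in
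head position, so the only new arguments are those inside the entry, which
are small enough. In every clause, the arguments of the terms passed to
recursive calls are arguments of $t$ or of $\hd Et$. The new entry $a$ in
$(\beta)$ is an argument of $\hd Et$.

The entries of $E$ are created by distinct $\beta$-calls, so there are at
most $n$ of them. By Lemma~\ref{l:hd}, $\hd Et$ is then obtained by at most
$n$ lookups, each adding at most $K$ to the size.
\end{proof}

\begin{theorem}[Low-Level Implementation]\label{thm:low}
Let $S:=K(1+n^2)$. The run of $\N(t_0,\epsilon)$ has at most $S$ calls, its
result has size at most $S$, and a Turing machine can carry it out in time
polynomial in $S$.
\end{theorem}

\begin{proof}
\emph{Calls.} Consider a call $\N(t,E)$ whose own run has $c$ calls, $m$ of
them being $\beta$-calls. We show by induction on this run that
\[
c\leq|t|+m\,nK.
\]
For $(\mathsf{var})$, $(\mathsf{abs})$, and $(\mathsf{app})$ this is
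immediate from the \ih, as the sizes of the terms passed to the recursive
calls add up to $|t|-1$. For $(\beta)$ we have
$|ba_1\ldots a_k|+|a|=|\hd Et|-2$, and the one or two recursive runs contain
$m-1$ $\beta$-calls in total. By the \ih\ and Lemma~\ref{l:subterm},
\[
c\;\leq\;1+(|\hd Et|-2)+(m-1)\,nK\;\leq\;|t|+m\,nK.
\]
For the initial call $m\leq n$, and so $c\leq S$.

\emph{Sizes.} Each call adds at most one constructor to the output, so all
results have size at most $S$. Along a branch of the run the size of the term
grows only at $\beta$-calls, by at most $nK$ each time, so it never exceeds
$S$. By Lemma~\ref{l:subterm}, environments and the terms produced by lookups
have size $O(S)$.

\emph{Time.} Number the variables of $t_0$, and draw new names from a
counter. Each call needs at most one new name, so names take $O(\log S)$
bits. Renaming a bound variable to a new name cannot cause capture, and
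neither can a lookup, since the head is under no binder. No other
$\alpha$-conversion is needed. Apart from its recursive calls, a call
therefore performs at most $n$ lookups, one renaming, and one test
$x\in\fv U$, and assembles its result. These are polynomial-time operations
on strings of length $O(S\log S)$. There are at most $S$ calls, and the
recursion is handled by a stack of at most $S$ frames of that length.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summing Up}
%%%%%%%%%%%%%%%%%%%%%%%%

We obtain the main theorem of~\cite{ADL14}, with an explicit bound on the
output.

\begin{theorem}[Invariance]\label{thm:invariance}
There is an algorithm that, given a $\lambda$-term $t$ having a normal form,
returns a shared term $U$ such that $\unf U=\nf t$, in time polynomial in
$\#t$ and $|t|$. Moreover, $|U|\leq|t|\cdot(1+(\#t)^2)$. If $t$ has no normal
form, the algorithm diverges.
\end{theorem}

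\begin{proof}
Run $\N(t,\epsilon)$. If $\#t$ is finite, Theorem~\ref{thm:high} gives a
result $U$ with $\unf U=\val U\epsilon=\nf t$, and Theorem~\ref{thm:low}
gives the bounds. Conversely, any result has debt $0$ in $\epsilon$, so by
Lemma~\ref{l:converse} there is a result only if $\#t$ is finite.
\end{proof}

The corollary about conversion follows as in~\cite{ADL14}, from a separate
result of~\cite{ADL12} that we have not used so far: given any two shared
terms $U$ and $V$, one can decide whether $\unf U$ and $\unf V$ are
$\alpha$-equivalent in time polynomial in $|U|+|V|$.

\begin{corollary}[Conversion]
Whether two normalising $\lambda$-terms $t$ and $r$ have the same normal form
can be decided in time polynomial in $\#t$, $\#r$, $|t|$, and $|r|$.
\end{corollary}

\begin{proof}
Apply that test to $\N(t,\epsilon)$ and $\N(r,\epsilon)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}
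%%%%%%%%%%%%%%%%%%%%%%%%

\paragraph{Usefulness.}
The choice between $(\mathsf{app})$ and $(\beta)$ is all that remains of
usefulness. It inspects only the head of a term, and it keeps the copies only
when they expose a redex. The question of whether an unfolding contains a
redex somewhere is never asked. This is why we need no analysis of positions
under unfolding, no labels, and no test for normality. Nor do we need
memoisation: a variable in the output already refers to the normal form that
will be placed in its ES.

\paragraph{Bounding vs Simulating.}
The normaliser does not follow the LO derivation. It may fire fewer redexes,
and in a different order, and the budget property compares only the totals.
This is enough for invariance, and it spares us the decoding of intermediate
states. On the other hand, we do not recover the results of~\cite{ADL14} on
useful derivations and standardisation, which have an interest of their own.

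\paragraph{Efficiency.}
Our bound on the number of calls is linear in $|t|$ and quadratic in $\#t$,
like the bound on the transitions of the Useful MAM, although a call is not a
constant-time operation. RKNL does better, with a bilinear number of
transitions. We have made no attempt to optimise the polynomial.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%

The invariance of LO reduction rests on two observations. A shared term has
to be copied only to expose a head redex, and such copies are few and small.
A shared term that is still referenced at the end has to be normalised only
once, and LO reduction does at least that much work on it. The first
observation was already behind the invariance of head
reduction~\cite{ADL12}. The second one, stated as the budget property, is all
that must be added to reach normal forms.

\end{document}
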